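# Tightness Thresholds over All Semidefinite Relaxations with Many Communities

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask when any semidefinite relaxation of maximum likelihood can be tight in the balanced stochastic block model. Let $k\le n^{1/200}$ be the number of communities, $d=n^{o(1)}$ the average degree, and $\lambda$ the signal-to-noise ratio, scaled so that the Kesten–Stigum line is $\lambda=1$. Assume the information-theoretic condition for exact recovery. If $k=o(d)$, the threshold is $\lambda=2$. Above it, the standard program with triangle inequalities is tight. Below it, no relaxation of size $\exp(n^{1/40})$ is tight. This settles the case of logarithmically many communities for all such relaxations at once, away from the critical boundaries. The barrier at $2$ breaks as soon as $k/d\to\infty$. When $k$ is superpolynomial in $d$, the threshold is exactly $\lambda=1$, and constant levels of the sum-of-squares hierarchy attain it. All results are unconditional.

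## 1 Introduction

A tight semidefinite relaxation returns the planted communities together with a proof that they maximize the likelihood. With few communities, the standard semidefinite program (SDP) is tight whenever exact recovery is possible [1, 11]. This fails once the number of communities is of order $\log n$ [12], and Bandeira [2, Open Problem 9.2] asked for the threshold in that regime.

Guo, Fang and Lu [10] answered the question for the standard program. They found a local obstruction, caused by rare vertices with small degree margins, and a bulk obstruction at twice the Kesten–Stigum signal. Their result concerns one feasible set. It does not say whether a better relaxation avoids either obstruction.

We determine what the best relaxation can do. Write $d=nq$ for the background degree and $\lambda=m(p-q)/\sqrt d$, where $m$ is the community size. Under the information-theoretic condition, our results are as follows.

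| Number of communities | A polynomial-size relaxation is tight if | No relaxation of size $\exp(n^{1/40})$ is tight if |
|---|---|---|
| $k\ll d$ | $\lambda>2$ | $\lambda<2$ |
| $k\gg d$ | $\lambda>\sqrt3$ | $\lambda<1$ |
| $k\gg d^{\ell+1/2}$, $\ell\ge1$ | $\lambda>1+\frac1{\ell+1}$ | $\lambda<1$ |
| $k=d^{\omega(1)}$ | $\lambda>1$ | $\lambda<1$ |

The logarithmic regime belongs to the first row. There, triangle inequalities remove the local obstruction entirely, and no further subexponential set of constraints moves the bulk obstruction. The other rows show that the bulk obstruction is not a universal spectral barrier. It persists while the degree is much larger than the number of communities, and it breaks when the communities far outnumber the degree.

The upper bounds rest on two facts. Triangle inequalities prevent a low-margin vertex from gaining through small displacements of its neighbors. Higher levels also certify that a very small set cannot have internal degree close to the spectral radius of the noise. For the lower bound, we plant a competing partition that low-degree polynomials cannot see. We then show that a small dual certificate, after slight smoothing, is essentially a low-degree polynomial.

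**Relation to prior work.** Chen and Xu [7] and Hajek, Wu and Xu [12] located the failure of particular convex programs up to constant factors. The sharp boundary for the standard program at $k\asymp\log n$ is due to [10].

Our rigid planting is the equitable model of Bandeira, Banks, Kunisky, Moore and Wein [3], who gave evidence that it is undetectable up to the Ramanujan bound. Kunisky and Yu [17] extended this proposal to lifts, and Yu [25] studies polynomial tests for noisy lifts. Related sum-of-squares lower bounds include [21] for Max-Cut at degree four and [14] for densest subgraph. Our small-set certificate turns an argument of Kahale [15] into a constant-degree sum-of-squares proof.

Lower bounds against arbitrary relaxations go back to Lee, Raghavendra and Steurer [19]. Kothari and Lin [16] recently proved exponential bounds for constraint satisfaction. The use of a planted law, low-degree truncation and noise comes from pseudo-calibration [4, 13]. We prove the version of this principle that we need. Our contribution is the matching upper and lower thresholds, and their change at $k\approx d$.

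## 2 Model and main results

### 2.1 Model and relaxations

The $n=km$ vertices form communities $C_1,\dots,C_k$ of size $m$, and $c(i)$ is the label of $i$. Edges appear independently, with probability $p$ inside communities and $q<p$ across them. Let $A$ be the adjacency matrix, and put
$$d=nq,\qquad \mu=m(p-q),\qquad \mathcal I=m(\sqrt p-\sqrt q)^2 .$$
We assume throughout that
$$k\to\infty,\quad k\le n^{1/200},\quad d/\log n\to\infty,\quad d=n^{o(1)},\quad \mu/\sqrt d\to\lambda\in(0,\infty).\tag{2.1}$$
The upper bounds also use the exact-recovery condition
$$\liminf \mathcal I/\log n>1.\tag{2.2}$$

For a balanced labeling $x$, let $Z(x)_{ij}=\mathbf 1\{x_i=x_j\}$, and let $Z^*=Z(c)$. A *relaxation of size $R$* is a set $\mathcal K$ of symmetric matrices that contains every $Z(x)$ and is a linear image of an affine section of the cone of $R\times R$ positive semidefinite matrices. It is chosen before the graph is sampled. Write $\operatorname{val}_{\mathcal K}(A)=\sup_{Z\in\mathcal K}\langle A,Z\rangle$. We say that $\mathcal K$ is *tight* if $Z^*$ is the unique maximizer.

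The standard relaxation and its strengthening by triangle inequalities are
$$\mathcal F=\{Z\succeq0,\ Z\ge0,\ \operatorname{diag}Z=\mathbf 1,\ Z\mathbf 1=m\mathbf 1\},\qquad
\mathcal F_\triangle=\{Z\in\mathcal F: Z_{ij}+Z_{jl}-Z_{il}\le1\ \ \forall i,j,l\}.$$

A *pseudo-expectation of degree $D$* is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $D$ in variables $x_{is}$, $i\in[n]$, $s\in[k]$. It satisfies $\tilde{\mathbb E}1=1$, is nonnegative on squares, and vanishes on multiples of
$$x_{is}^2-x_{is},\qquad \sum_sx_{is}-1,\qquad \sum_ix_{is}-m .$$
The relaxation $\mathrm{SoS}_D$ consists of the matrices $Z_{ij}=\sum_s\tilde{\mathbb E}\,x_{is}x_{js}$. It has size $(nk)^{O(D)}$.

### 2.2 Tightness and the barrier

**Theorem 2.1 (Tight relaxations).** *Assume (2.1) and (2.2). Each of the following holds with high probability.*

*(a) If $\lambda>2$, then $\mathcal F_\triangle$ is tight.*

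*(b) If $k/d\to\infty$ and $\lambda>\sqrt3$, then $\mathrm{SoS}_D$ is tight for an absolute constant $D$.*

*(c) If $\ell\ge1$ is a fixed integer, $k/d^{\ell+1/2}\to\infty$ and $\lambda>1+1/(\ell+1)$, then $\mathrm{SoS}_D$ is tight for a constant $D=D(\ell)$.*

**Theorem 2.2 (Barrier for all relaxations).** *Assume (2.1). Let $\kappa=2$ if $k=o(d)$, and $\kappa=1$ otherwise. For every sequence of relaxations of size at most $\exp(n^{1/40})$ and every $\eta>0$, with high probability,*
$$\operatorname{val}_{\mathcal K}(A)\ge n\big(mq+(\kappa-\eta)\sqrt d\big).$$
*In particular, if $\lambda<\kappa$, then with high probability $Z^*$ is not optimal.*

The last assertion follows because $\langle A,Z^*\rangle=n(mq+(\lambda+o_{\mathbb P}(1))\sqrt d)$. The theorem covers $\mathrm{SoS}_D$ for all $D\le n^{1/50}$.

### 2.3 Sharp thresholds

**Corollary 2.3.** *Assume (2.1) and (2.2). Put $\lambda_*=2$ if $k=o(d)$, and $\lambda_*=1$ if $\log k/\log d\to\infty$. In either case, if $\lambda>\lambda_*$, a polynomial-size relaxation is tight with high probability. If $\lambda<\lambda_*$, every relaxation of size at most $\exp(n^{1/40})$ fails to be tight with high probability.*

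This is immediate from the two theorems, taking $\ell$ large in the second case.

**Corollary 2.4 (Logarithmically many communities).** *Let $p=\alpha\log m/m$, $q=\beta\log m/m$ and $k/\log m\to\gamma>0$, with $\alpha>\beta>0$ fixed. If*
$$\sqrt\alpha-\sqrt\beta>1\quad\text{and}\quad\alpha-\beta>2\sqrt{\beta\gamma},$$
*then $\mathcal F_\triangle$ is tight with high probability. If either inequality is strictly reversed, every relaxation of size at most $\exp(n^{1/40})$ fails to be tight with high probability.*

*Proof.* Here $d\asymp\log^2m$, $k=o(d)$ and $\lambda=(\alpha-\beta)/\sqrt{\beta\gamma}$. Only the case $\sqrt\alpha-\sqrt\beta<1$ is not covered by the theorems. In that case, with high probability, swapping two vertices improves on the planted partition [10, Appendix G], so no relaxation is tight. ∎

## 3 Establishing the thresholds

This section describes the argument and states the two main ingredients of the lower bound. The appendices contain the proofs.

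### 3.1 Removing the local obstruction

Let $\Pi=I-Z^*/m$ and $Y=\Pi Z\Pi$. Let $u_i$ be the fraction of the mass in row $i$ of $Z$ that lies outside the community of $i$. Positive semidefiniteness gives only $Y_{ij}\le2\sqrt{u_iu_j}$. This lets a fully displaced vertex gain from many slightly displaced neighbors. Triangle inequalities give
$$Y_{ij}\le3\min\{u_i,u_j\}.$$
Every vertex has boundedly many low-margin neighbors, so the edges at low-margin vertices then contribute almost nothing to $\langle A,Y\rangle$. A norm bound handles the remaining edges when $\lambda>2$.

### 3.2 Going below the spectral radius

Suppose that a set of density $1/k$ has internal degree $\theta\sqrt d$. Extend its indicator to a vector with weight $(1-\frac t{\ell+1})d^{-t/2}$ at distance $t\le\ell$. When $k\gg d^{\ell+1/2}$, this vector is nearly orthogonal to the constants. Comparing its Rayleigh quotient with $2\sqrt d$ forces $\theta\le1+\frac1{\ell+1}+o(1)$. Distance from a set is not a low-degree function, so Appendix B replaces it by a weighted count of nonbacktracking walks.

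### 3.3 Smoothing a dual certificate

On a finite product of probability spaces, a function has *degree at most $\tau$* if it is a sum of functions of at most $\tau$ coordinates. Let $T_t$ be the operator that resamples each coordinate independently with probability $1-e^{-t}$ and takes the expectation.

**Lemma 3.1 (Smoothing).** *Let $F$ be an $R\times R$ matrix function with $0\preceq F\preceq I$. For $\varepsilon\in(0,1]$ and integers $M,\tau\ge1$, we can write $T_\varepsilon F=\Psi+E$. Here $\Psi\succeq0$ pointwise, the entries of $\Psi$ have degree at most $\tau$, and each entry of $E$ has $L^2$ norm at most*
$$4^{-M}+4R\exp\!\big(-\lfloor\tau/2\rfloor\,\varepsilon^2/(4\pi M^2)\big).$$

The proof writes a smoothed matrix $G$ as $G^2+(G-G^2)$. The first term is nearly the square of a polynomial. The second is positive semidefinite with norm at most $1/4$, so the step can be repeated.

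### 3.4 Planting a competing partition

Give each vertex $d_0$ half-edges, called *ports*. Let $\mathcal G$ be the adjacency matrix of a uniform pairing of the ports, with loops counted twice.

For the lower bound we intersect $\mathcal K$ with the constraints $0\le Z_{ij}\le1$, $\operatorname{diag}Z=\mathbf 1$ and $Z\mathbf 1=m\mathbf 1$. This cannot increase the value, and it leaves the size below $2\exp(n^{1/40})$. We assume from now on that this has been done.

**Proposition 3.2 (Regular graphs).** *Let $k\le n^{1/200}$, and let $d_0=n^{o(1)}$ be even with $d_0\to\infty$. Write $d_0=ks_0+j_0$, where $0\le j_0\le d_0/2$ and $ms_0$, $mj_0$ are even integers. Assume one of the following:*

*(R) $s_0$ and $j_0$ are integers and $j_0^2<4(d_0-1)$;*

*(I) $j_0\le\sqrt{d_0}$.*

*Then $\mathbb E\operatorname{val}_{\mathcal K}(\mathcal G)\ge n(s_0+j_0)-2n$ for all large $n$.*

Case (R) plants a partition in which every vertex has a prescribed number of neighbors in every class. This requires $k\le d_0$, which explains why the factor two is available only with few communities. Case (I) uses independent choices and works for every $k$.

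## 4 Consequences and a numerical illustration

Adding edges inside communities or deleting edges across them cannot increase $\langle A,Z-Z^*\rangle$ when $0\le Z_{ij}\le1$. Theorem 2.1 therefore also holds against the monotone adversary of [8]. For $k=d^{\omega(1)}$, this gives polynomial-time semirandom exact recovery down to the Kesten–Stigum line.

The table compares relaxations in the logarithmic regime at $(\alpha,\beta)=(4.25,1)$. The column for $\mathcal F$ is from [10]. These entries evaluate asymptotic formulas and are not simulations.

| $\gamma$ | $\mathcal F$ | $\mathcal F_\triangle$ | Best relaxation of size $\exp(n^{1/40})$ |
|---|---|---|---|
| below $0.555$ | tight | tight | tight |
| between $0.556$ and $2.640$ | not tight | tight | tight |
| above $2.641$ | not tight | not tight | not tight |

## 5 Discussion

The best possible tightness threshold is twice the Kesten–Stigum signal for $k=o(d)$, and the Kesten–Stigum signal itself for $k=d^{\omega(1)}$. We have not determined it when $k$ lies between $d$ and a fixed power of $d$. For $k\gg d$ we place it between $1$ and the constants of Theorem 2.1. Critical cases and polynomial degrees also remain open. We have not optimized the exponents $1/40$ and $1/200$.

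Theorem 2.2 concerns feasible sets that do not depend on the graph, with the likelihood objective. It limits what such relaxations can certify. It is not a lower bound for estimating the labels, for which the Kesten–Stigum line is the natural benchmark [6].

---

## A Probability and random-matrix inputs

Define
$$d_{i,s}=\sum_{j\in C_s}A_{ij},\qquad \Delta_i=d_{i,c(i)}-\max_{s\ne c(i)}d_{i,s},\qquad E_{rs}=\sum_{i\in C_r}d_{i,s}.$$
Split $A=A^{\rm in}+A^{\rm out}$ into edges inside and across communities, and let $J$ be the all-ones matrix. It suffices to prove Theorem 2.1 along subsequences, so we assume that $p/q$ converges in $[1,\infty]$.

We use the following bound [18, Theorem 4.9 and Remark 4.12]. Let $X$ be a symmetric matrix with independent centered entries bounded by one and row variance sums at most $v$. For each fixed $\eta>0$, with high probability,
$$\|X\|\le(2+\eta)\sqrt v+C_\eta\sqrt{\log n}.\tag{A.1}$$

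**Lemma A.1.** *Assume (2.1) and (2.2). There is $\epsilon>0$ with the following property. For each fixed $\eta\in(0,1)$, put $\mathcal B=\{i:\Delta_i\le(1-\eta)\mu\}$. There are constants $C,\rho>0$ such that, with high probability:*

1. *$\Delta_i\ge\epsilon\mu$ for all $i$.*
2. *Every vertex has at most $C$ neighbors in $\mathcal B$, and $|\mathcal B\cap C_r|\le n^{-\rho}m$ for all $r$.*
3. *$\|A-\mathbb EA\|\le(2+o(1))\sqrt d$, and $E_{rr}-E_{rs}\le(1+o(1))m\mu$ for all $r\ne s$.*
4. *If $k/d\to\infty$, then $d_*:=\max_{i,\,s\ne c(i)}d_{i,s}=o(\mu)$ and $\|A^{\rm in}-\mathbb EA^{\rm in}\|=o(\mu)$. Moreover, $\|A^{\rm out}-qJ\|\le(2+o(1))\sqrt d$, and all degrees of $A^{\rm out}$ are $(1+o(1))d$.*

*Proof.* We first prove item 1 and the bound
$$\mathbb P(i\in\mathcal B)\le n^{-2\rho}\tag{A.2}$$
for some small $\rho>0$. The estimates below remain valid after conditioning on a bounded number of edges.

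Suppose that $p/q$ is bounded. Then $\mathcal I\asymp\mu^2/(mq)\asymp k$, so $\log k=o(\mathcal I)$. For bounded $\theta\ge0$, Chernoff's bound gives
$$\log\mathbb P(d_{i,c(i)}-d_{i,s}\le x\mu)\le\theta x\mu-mp(1-e^{-\theta})+mq(e^\theta-1)+O(1).$$
With $x=\epsilon$ and $\theta=\frac12\log(p/q)$, the right side is $-(1-O(\epsilon))\mathcal I+O(1)$. A union bound over the $nk$ comparisons proves item 1 for small $\epsilon$. With $x=1-\eta$ and $\theta$ a small multiple of $(p-q)/q$, the right side is $-\Omega(\mathcal I)$. This proves (A.2).

Suppose instead that $p/q\to\infty$, as happens when $k/d\to\infty$. Then $\mathcal I\sim\mu\sim mp$. For fixed $x\in(0,1)$ and $s\ne c(i)$,
$$\mathbb P(d_{i,s}\ge x\mu)\le\Big(\frac{e\,mq}{x\mu}\Big)^{x\mu}=n^{-\omega(1)},\qquad
\mathbb P(d_{i,c(i)}\le x\mu)\le e^{-(1-x+x\log x-o(1))\mu}.$$
These bounds give item 1, (A.2), and $d_*=o(\mu)$.

Given the edges among a bounded set of vertices, their margins are independent. The expected number of stars with $C$ leaves in $\mathcal B$ is therefore at most $n(2d)^Cn^{-2\rho C}=o(1)$ for large $C$. Likewise,
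$$\mathbb E\binom{|\mathcal B\cap C_r|}{C}\le\binom mCn^{-2\rho C}.$$
Markov's inequality and a union bound over $r$ give item 2.

Each $E_{rs}/m$ has variance $O(p)$, and $k^2p=o(1)$. Chebyshev's inequality gives the bound on block sums. The norm bounds follow from (A.1). In item 4 we also use $\|qZ^*\|=mq=o(1)$ and $\mu\gtrsim\log n$. The degree bound is Chernoff's inequality. ∎

## B Upper bounds

### B.1 Reduction to a bound on the noise

For $Z\in\mathcal F_\triangle$, put
$$y_{is}=\frac1m\sum_{l\in C_s}Z_{il},\qquad u_i=1-y_{i,c(i)},\qquad U=\sum_iu_i .$$
Let $\bar y_{rs}$ and $\bar u_r$ be the averages of $y_{is}$ and $u_i$ over $i\in C_r$. Then $U\ge0$, with equality only at $Z^*$. The matrix $Y=\Pi Z\Pi\succeq0$ satisfies
$$Y_{ij}=Z_{ij}-y_{i,c(j)}-y_{j,c(i)}+\bar y_{c(i)c(j)},\qquad Y_{ii}=2u_i-\bar u_{c(i)},\qquad\operatorname{Tr}Y=U.\tag{B.1}$$

Let $Y'$ be $Y$ with the rows and columns indexed by $\mathcal B$ set to zero. Put $G=\operatorname{Tr}Y'$ and $B=\sum_{i\in\mathcal B}u_i$. We work on the event of Lemma A.1, and all error terms are uniform in $Z$.

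**Lemma B.1.** *Let $\kappa<\lambda$, and fix $\eta<\min\{\epsilon,(1-\kappa/\lambda)/2\}$. Suppose that every $Z$ in a relaxation $\mathcal K\subseteq\mathcal F_\triangle$ satisfies*
$$\langle A,Y'\rangle\le\kappa\sqrt d\,G+o(\mu)U.\tag{B.2}$$
*Then $\mathcal K$ is tight for large $n$.*

*Proof.* Average the triangle inequality over $l\in C_{c(j)}$ to get $Z_{ij}\le y_{i,c(j)}+u_j$. Since $Y_{jj}\ge0$, we also have $\bar u_{c(j)}\le2u_j$.

If $c(i)\ne c(j)$, then (B.1) gives $Y_{ij}\le u_j+\bar u_{c(j)}$. If $c(i)=c(j)$, it gives $Y_{ij}\le2u_j$. Thus $Y_{ij}\le3u_j$ in all cases. Charge each edge that has one endpoint in $\mathcal B$ to its other endpoint. Item 2 of Lemma A.1 yields
$$\langle A,Y\rangle\le\langle A,Y'\rangle+6CU.$$

Expanding (B.1) and using $\sum_sy_{is}=1$, we obtain
$$\begin{aligned}\langle A,Z-Z^*\rangle&=\langle A,Y\rangle-2\sum_i\sum_{s\ne c(i)}(d_{i,c(i)}-d_{i,s})y_{is}+\sum_{r\ne s}(E_{rr}-E_{rs})\bar y_{rs}\\
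&\le\kappa\sqrt d\,G-2(1-\eta)\mu(U-B)-2\epsilon\mu B+\mu U+o(\mu)U.\end{aligned}$$
Because $\sum_{i\in\mathcal B}\bar u_{c(i)}\le n^{-\rho}U$, (B.1) gives $U=G+2B+o(U)$. Substituting,
$$\langle A,Z-Z^*\rangle\le-\big((1-2\eta)\mu-\kappa\sqrt d\big)G-2(\epsilon-\eta)\mu B+o(\mu)U\le-\Omega(\mu)U.\qquad∎$$

### B.2 Proof of Theorem 2.1(a)

Write $\mathcal B_r=\mathcal B\cap C_r$. Since $Y$ annihilates the community indicators,
$$\langle Z^*,Y'\rangle=\sum_r\mathbf 1_{\mathcal B_r}^{\mathsf T}Y\mathbf 1_{\mathcal B_r}\le n^{-\rho}mU,\qquad
\langle J,Y'\rangle=\mathbf 1_{\mathcal B}^{\mathsf T}Y\mathbf 1_{\mathcal B}\le n^{1-\rho}U.\tag{B.3}$$
Now $\mathbb EA=(p-q)Z^*+qJ-pI$, so $\langle\mathbb EA,Y'\rangle\le n^{-\rho}(\mu+d)U=o(U)$. Also $\langle A-\mathbb EA,Y'\rangle\le(2+o(1))\sqrt d\,G$. Hence (B.2) holds with $\kappa=2$. ∎

### B.3 A certificate for small sets

Call a polynomial *conical* if, modulo $x_{is}^2=x_{is}$, it is a nonnegative combination of products of boundedly many literals $x_{is}$ and $1-x_{is}$. Such products are squares, so conical polynomials have nonnegative pseudo-expectation at a large enough constant degree. They are closed under sums and products. Every nonnegative function of boundedly many Boolean variables is conical.

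In this subsection and the next, $f\le g$ between polynomials means that $g-f$ is conical. We write $f\preccurlyeq g$ if $\tilde{\mathbb E}f\le\tilde{\mathbb E}g$ for all pseudo-expectations of a large enough constant degree. For a vector $f$, put $|f|=\sum_if_i$.

**Lemma B.2.** *Let $\mathsf A$ be the adjacency matrix of a graph with all degrees $(1+o(1))d$ and $\|\mathsf A-qJ\|\le(2+o(1))\sqrt d$. Fix $s$, and let each $b_i$ be either zero or $x_{is}$ times at most two literals. Then, uniformly in $b$,*
$$b^{\mathsf T}\mathsf Ab\preccurlyeq(\kappa+o(1))\sqrt d\,|b|.$$
*Here $\kappa=\sqrt3$ if $k/d\to\infty$, and $\kappa=1+1/(\ell+1)$ if $k/d^{\ell+1/2}\to\infty$ for a fixed $\ell\ge1$.*

*Proof.* Let $d_-$ and $d_+$ be the minimum and maximum degrees. We have $b_i^2=b_i$. Since $b_i\le x_{is}$ and $\sum_ix_{is}=m$, we also have $|b|^2\preccurlyeq m|b|$.

*The constant $\sqrt3$.* Let $g=\mathsf Ab$ and $\theta=\sqrt{3d}$. We have $g_v^2\ge g_v$, and $b_v(g_v-\theta)^2$ is a square. Therefore
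$$\|g\|^2\succcurlyeq\sum_vb_v(2\theta g_v-\theta^2)+\sum_v(1-b_v)g_v\ge(2\theta-1)\,b^{\mathsf T}\mathsf Ab+(d_--\theta^2)|b|.$$
On the other hand, $g=(\mathsf A-qJ)b+q|b|\mathbf 1$, and $q^2nm=d^2/k=o(d)$. Hence $\|g\|^2\preccurlyeq(4+o(1))d\,|b|$. Comparing the two bounds proves the claim.

*The test vector.* Put $\hat{\mathsf A}=\mathsf A/\sqrt{d_+}$ and $w_t=1-t/(\ell+1)$. For a directed edge $e=(u,v)$, set $a_\ell(e)=1$ and define, by downward recursion,
$$\varsigma_t(e)=(1-b_v)a_t(e)\quad(1\le t\le\ell),\qquad a_t(e)=\frac1{d_+}\sum_{v'\sim v,\ v'\ne u}\varsigma_{t+1}((v,v'))\quad(1\le t<\ell).$$
All these polynomials lie between $0$ and $1$ in the conical order. For a nonbacktracking walk $\gamma$ of length $t\le\ell$, with initial vertex $\gamma_0$ and edges $e_1,\dots,e_t$, put
$$h(\gamma)=d_+^{-t/2}\,b_{\gamma_0}\prod_{i=1}^t\varsigma_i(e_i),\qquad f_v=\sum_{\gamma\text{ ends at }v}w_{|\gamma|}h(\gamma).$$
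The sum includes the walk of length zero. Thus $f_v=b_v+(1-b_v)f_v$.

*Subharmonicity outside the set.* Fix $v$. A walk $\gamma$ of length $t\ge1$ ending at $v$ has a prefix $\gamma^-$ of length $t-1$. If $t<\ell$, it also has one-step extensions. All of these walks end at neighbors of $v$. They are distinct as $\gamma$ varies, because extensions have penultimate vertex $v$ and prefixes do not.

The extensions of $\gamma$ have total $h$-weight $\sqrt{d_+}\,h(\gamma)a_t(e_t)$. Keep only prefixes and extensions in $(\hat{\mathsf A}f)_v$, and abbreviate $a=a_t(e_t)$. Since $w_{\ell+1}=0$, we get
$$(1-b_v)\big((\hat{\mathsf A}-2I)f\big)_v\ge(1-b_v)\sum_\gamma\frac{h(\gamma^-)}{\sqrt{d_+}}\big(w_{t-1}-2w_ta+w_{t+1}a^2\big).$$
The last factor equals $(1-a)(w_{t-1}-w_{t+1}a)$, which is conical. Multiply by $f_v$ and sum over $v$ to obtain
$$f^{\mathsf T}(2I-\hat{\mathsf A})f\le2|b|-b^{\mathsf T}\hat{\mathsf A}f\le2|b|-b^{\mathsf T}\hat{\mathsf A}b-\frac{w_1}{d_+}\sum_{e=(v,u)}b_v\varsigma_1(e).\tag{B.4}$$

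Unrolling the recursion gives
$$\frac1{d_+}\sum_{e=(v,u)}b_v\varsigma_1(e)=d_+^{-\ell}\sum_{|\gamma|=\ell}b_{\gamma_0}\prod_{i=1}^\ell(1-b_{\gamma_i})\ge\Big(\frac{d_--1}{d_+}\Big)^\ell|b|-\sum_{i=1}^\ell b^{\mathsf T}(\mathsf A/d_+)^ib.$$
We have $\|(\mathsf A/d_+)^i-J/n\|=o(1)$ and $|b|^2/n\preccurlyeq|b|/k$. Hence the right side is $\succcurlyeq(1-o(1))|b|$.

*The spectral bound.* Entrywise, $0\le f\le\sum_{t\le\ell}\hat{\mathsf A}^tb$, and $|\hat{\mathsf A}^tb|\le d_+^{t/2}|b|$. The norm assumption gives, for $1\le t\le\ell$,
$$\|\hat{\mathsf A}^tb\|^2\preccurlyeq18\|\hat{\mathsf A}^{t-1}b\|^2+\frac{2q^2n}{d_+}|\hat{\mathsf A}^{t-1}b|^2\preccurlyeq18\|\hat{\mathsf A}^{t-1}b\|^2+O(d^t/k)|b|.$$
Thus $\|f\|^2\preccurlyeq O(1)|b|$. Also $q|f|^2/\sqrt{d_+}\preccurlyeq O(d^{\ell+1/2}/k)|b|$. Consequently,
$$f^{\mathsf T}(2I-\hat{\mathsf A})f\succcurlyeq-o(1)\|f\|^2-\frac q{\sqrt{d_+}}|f|^2\succcurlyeq-o(1)|b|.$$
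Together with (B.4), this gives $b^{\mathsf T}\hat{\mathsf A}b\preccurlyeq(2-w_1+o(1))|b|$, as claimed. ∎

### B.4 Proof of Theorem 2.1(b) and (c)

Summing $x_{is}x_{js}+x_{js}x_{ls}-x_{is}x_{ls}\le x_{js}$ over $s$ shows that $\mathrm{SoS}_D\subseteq\mathcal F_\triangle$ for large $D$. We verify (B.2) with the constant $\kappa$ of Lemma B.2.

Item 4 of Lemma A.1 and (B.3) give $\langle A^{\rm in},Y'\rangle\le o(\mu)U$. The inequality $Y_{ij}\le Z_{ij}+\bar y_{c(i)c(j)}$ gives
$$\langle A^{\rm out},Y'\rangle\le\sum_{i,j\notin\mathcal B}A^{\rm out}_{ij}Z_{ij}+d_*U.\tag{B.5}$$

Fix $s$, and write $x_i=x_{is}$ and $t_r=m^{-1}\sum_{l\in C_r}x_l$. Then $\sum_rt_r=1$ modulo the constraints. Choose two independent uniform vertices $l_r,l_r'$ in each $C_r$, and put
$$b_i=\mathbf 1\{i\notin\mathcal B\}\,x_i(1-x_{l_{c(i)}})(1-x_{l'_{c(i)}}).$$
Let a bar denote the average over these choices. For $i,j\notin\mathcal B$ in different communities,
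$$x_ix_j\le\overline{b_ib_j}+2x_ix_j(t_{c(i)}+t_{c(j)}),\qquad\overline{b_i}=x_i(1-t_{c(i)})^2\le(x_i-t_{c(i)})^2 .$$
Moreover,
$$\sum_jA^{\rm out}_{ij}x_ix_jt_{c(j)}\le d_*x_i\sum_{r\ne c(i)}t_r .$$
Apply Lemma B.2 to $A^{\rm out}$ for each choice of the $l_r,l'_r$, and average. This yields
$$\sum_{i,j\notin\mathcal B}A^{\rm out}_{ij}x_ix_j\preccurlyeq(\kappa+o(1))\sqrt d\sum_{i\notin\mathcal B}(x_i-t_{c(i)})^2+4d_*\sum_ix_i(1-t_{c(i)}).$$
Take pseudo-expectations and sum over $s$. The two sums on the right become $G$ and $U$, respectively. Since $d_*=o(\mu)$, this and (B.5) prove (B.2). Lemma B.1 completes the proof. ∎

## C From low-degree bounds to arbitrary relaxations

### C.1 Proof of the smoothing lemma

The following approximation uses the complex-analytic method of Mendel and Naor [20].

**Lemma C.1.** *Let $|f|\le1$, let $0<t\le1$, and let $h\ge0$ be an integer. There is a function $g$ of degree at most $h$ with $\|T_tf-g\|_4\le\exp(-ht^2/4\pi)$.*

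*Proof.* Let $f=\sum_jf^{=j}$ be the Efron–Stein decomposition, and define $T_zf=\sum_je^{-zj}f^{=j}$ for complex $z$. This operator contracts $L^\infty$ for real $z\ge0$, and contracts $L^2$ for $\operatorname{Re}z\ge0$. By Stein interpolation [23, Chapter III], it contracts $L^4$ for $|\arg z|\le\pi/4$.

By duality, it suffices to bound $\psi(t)$, where $\psi(z)=\langle T_zf,\varphi\rangle$, $\|\varphi\|_{4/3}\le1$, and $\varphi$ annihilates all functions of degree at most $h$. The function $\psi$ is a polynomial in $e^{-z}$ divisible by $e^{-hz}$. It is bounded by one on the sector.

The sector contains a full period of the line $\operatorname{Re}z=\pi$. The Schwarz lemma therefore gives $|\psi(z)|\le e^{-\pi h}$ when $\operatorname{Re}z=2\pi$. It follows that $\psi(z)e^{hz^2/4\pi}$ is bounded by one on the boundary of the triangle
$$\{|\arg z|\le\pi/4,\ \operatorname{Re}z\le2\pi\}.$$
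The maximum principle at $z=t$ finishes the proof. ∎

*Proof of Lemma 3.1.* Put $t=\varepsilon/M$ and $F_0=F$. Define $G_j=T_tF_j$ and $F_{j+1}=4(G_j-G_j^2)$. By induction, $0\preceq F_j,G_j\preceq I$, and
$$T_\varepsilon F=\sum_{j=0}^{M-1}4^{-j}\,T_t^{M-1-j}(G_j^2)+4^{-M}F_M .$$
Lemma C.1 gives matrices $P_j$ of degree at most $\lfloor\tau/2\rfloor$ that approximate $G_j$ entrywise in $L^4$ within $\delta=\exp(-\lfloor\tau/2\rfloor t^2/4\pi)$. By Hölder's inequality, each entry of $G_j^2-P_jP_j^{\mathsf T}$ has $L^2$ norm at most $3R\delta$. Take
$$\Psi=\sum_j4^{-j}T_t^{M-1-j}(P_jP_j^{\mathsf T}).$$
The operator $T_t$ preserves positivity, does not increase degree, and contracts $L^2$. This proves the lemma. ∎

### C.2 A product representation of random bijections

Let $N=nd_0/2$. Fix a set $O$ of $N$ ports, and identify both $O$ and its complement with $[N]$. A bijection $\sigma:O\to O^c$ defines a pairing with adjacency matrix $\mathcal G_\sigma$. Let $\mathcal V_\tau$ be the span of the functions $\mathbf 1\{\sigma(I)=I'\}$, where $I,I'$ are injective tuples of equal length at most $\tau$. Norms of functions of $\sigma$ refer to the uniform law.

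Let $X$ be an $N\times N$ array of independent uniform variables on $[0,1]$. Define $\sigma(X)$ by processing the rows in order and giving each row the unused column with the largest entry. Permuting columns permutes the values of $\sigma(X)$ in the same way. In particular, $\sigma(X)$ is uniform. For a function $g(X)$, write $\bar g(\sigma)=\mathbb E[g\mid\sigma(X)=\sigma]$.

**Lemma C.2.** *(a) If $g$ has degree at most $\tau$, then $\bar g\in\mathcal V_\tau$. If $g=T_\varepsilon\mathbf 1\{\sigma(X)(i)=j\}$, then $\bar g\in\mathcal V_1$.*

*(b) Obtain $X'$ from $X$ by resampling each entry with probability $1-e^{-\varepsilon}$. Conditional on $\sigma(X)$, the bijections $\sigma(X)$ and $\sigma(X')$ differ in at most $10\varepsilon N\log N$ places in expectation.*

*Proof.* (a) Suppose that $g$ is invariant under all column permutations that fix a set of $h$ columns pointwise. Then $\bar g$ depends only on the preimages of these columns, so $\bar g\in\mathcal V_h$. This applies to any function of $h$ entries, and to the second function with $h=1$.

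(b) By column symmetry, the conditioning is irrelevant. Write $\sigma=\sigma(X)$ and $\sigma'=\sigma(X')$. Let $W_i,W_i'$ be the sets of unused columns before step $i$, and put $\delta_i=|W_i\setminus W_i'|$. Let $\sigma''(i)$ maximize row $i$ of $X$ over $W_i'$.

The choices $\sigma''(i)$ and $\sigma'(i)$ agree unless one of their two entries was resampled. They therefore differ with probability at most $2\varepsilon$.

The choices $\sigma(i)$ and $\sigma''(i)$ differ only if the maximum of row $i$ of $X$ over $W_i\cup W'_i$ lies in the symmetric difference of these sets. Given the previous rows, this has probability at most $2\delta_i/(N-i+1)$. The same observation shows that $\delta_{i+1}\le\delta_i$ when $\sigma'(i)=\sigma''(i)$. In all cases $\delta_{i+1}\le\delta_i+1$.

Thus $\mathbb E\delta_i\le2\varepsilon N$. The expected number of disagreements is at most $2\varepsilon N+4\varepsilon N(1+\log N)$. ∎

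### C.3 The transfer inequality

From now on, $\tau=\lfloor n^{1/10}\rfloor$.

**Lemma C.3.** *Let $P$ be a joint law of a balanced labeling $x$ and a bijection $\sigma$, under which $\langle\mathcal G_\sigma,Z(x)\rangle=v$ almost surely. Suppose that $K\le\exp(n^{1/40})$ and*
$$|\mathbb E_P[b(x)f(\sigma)]|\le K\|f\|_2\qquad\text{for all }|b|\le1,\ f\in\mathcal V_\tau.\tag{C.1}$$
*Then, for large $n$ and uniform $\sigma$,*
$$\mathbb P\{\operatorname{val}_{\mathcal K}(\mathcal G_\sigma)>v-n\}\ge(Kn^3)^{-2}.$$

*Proof.* Let $\mathcal E$ be the event in the conclusion, and put $S(\sigma,x)=v-n-\langle\mathcal G_\sigma,Z(x)\rangle$.

*Factorization.* This step is standard [5, 9]. Restrict the lift of $\mathcal K$ to the smallest face of the semidefinite cone that contains it, so that Slater's condition holds. Strong duality then gives positive semidefinite matrices $F(\sigma)$ and $B_x$, of dimension $R\le2\exp(n^{1/40})+1$, such that
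$$S(\sigma,x)\mathbf 1_{\mathcal E^c}(\sigma)=\operatorname{Tr}(F(\sigma)B_x).$$
We take $F=0$ on $\mathcal E$.

Restrict to the span of the ranges of the $B_x$, and let $B_0$ maximize the determinant over their convex hull. First-order optimality gives $\operatorname{Tr}(B_0^{-1}B_x)\le R$. Also $\operatorname{Tr}(FB_0)\le2N$, because the left side above is at most $2N$. After conjugating by $B_0^{\pm1/2}$ and rescaling, we have
$$S\mathbf 1_{\mathcal E^c}=2NR\operatorname{Tr}(FB_x),\qquad0\preceq F\preceq I,\qquad B_x\succeq0,\qquad\operatorname{Tr}B_x\le1 .$$

*A linear functional.* Regard functions of $\sigma$ as functions of $X$. Let $\mathsf P_\tau$ be the orthogonal projection onto $\mathcal V_\tau$. For a function $g(X,x)$, define
$$\mathcal L(g)=\mathbb E_P\big[(\mathsf P_\tau\bar g(\cdot,x))(\sigma)\big].$$
By (C.1), $|\mathcal L(b(x)g(X))|\le K\|g\|_2$ whenever $|b|\le1$. By Lemma C.2(a), $\mathcal L(g)\ge0$ if $g\ge0$ has degree at most $\tau$ in $X$.

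Take $\varepsilon=n^{-1/200}$ and $M=\lceil n^{0.028}\rceil$, and apply Lemma 3.1 to $F$. The error in that lemma is at most $\exp(-n^{0.027})$, while $KNR^3=\exp(O(n^{0.025}))$. Since $\operatorname{Tr}(\Psi B_x)\ge0$, it follows that
$$\mathcal L\big(T_\varepsilon(S\mathbf 1_{\mathcal E^c})\big)\ge-1 .$$

By Lemma C.2(a), the projection $\mathsf P_\tau$ fixes $\overline{T_\varepsilon S}$. Changing one value of $\sigma$ changes the objective by at most two. Lemma C.2(b) therefore gives
$$\mathcal L(T_\varepsilon S)\le-n+20\varepsilon N\log N\le-n/2 .$$

Finally, expanding $S$ in the entries of $Z(x)$ gives $|\mathcal L(T_\varepsilon(S\mathbf 1_{\mathcal E}))|\le Kn^3\sqrt{\mathbb P(\mathcal E)}$. By linearity, the three bounds imply $Kn^3\sqrt{\mathbb P(\mathcal E)}\ge n/2-1\ge1$. ∎

## D The planted partitions

### D.1 Construction

For $a,a'\in[k]$, put $\Gamma(a,a')=s_0+j_0\mathbf 1\{a=a'\}$. Independently at each vertex $v$, choose a uniform label $x_v$ and color the ports of $v$ as follows.

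- In case (R), choose a uniform coloring with exactly $\Gamma(x_v,a')$ ports of each color $a'$.
- In case (I), color the ports independently with law $\Gamma(x_v,\cdot)/d_0$.

Let $\omega_v$ denote the label and colors at $v$. The *type* of port $i$ at $v$ is $\xi_i=(x_v,\text{color of }i)$. It has law $\pi(\xi)=\Gamma(\xi)/(kd_0)\ge1/(2k^2)$. Write $\bar\xi$ for the reversed pair, and put $N_\xi=N\pi(\xi)=m\Gamma(\xi)/2$, which is an integer.

Let $\mathcal A_O$ be the event that $x$ is balanced and every type $\xi$ occurs exactly $N_\xi$ times in each of $O$ and $O^c$. For $\omega\in\mathcal A_O$, let $P_\omega$ be the uniform law on bijections with $\xi_{\sigma(i)}=\bar\xi_i$ for all $i$. Under this law, the color of a port is the label of its partner. Hence
$$\langle\mathcal G_\sigma,Z(x)\rangle=n(s_0+j_0).\tag{D.1}$$

**Lemma D.1.** *Uniformly over $O$, over functions $|b(\omega)|\le1$ that vanish outside $\mathcal A_O$, and over $f\in\mathcal V_\tau$,*
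$$\big|\mathbb E_\omega[b(\omega)\,\mathbb E_{P_\omega}f]\big|\le\exp(n^{1/50+o(1)})\,\|f\|_2 .$$

The next three subsections prove this lemma.

### D.2 Reduction to a sum over partial pairings

Let $\mathfrak m=\mathbb E_\omega[b(\omega)P_\omega]$, a signed measure on $S_N$. Let $\mathsf T_h(I,I')=\mathfrak m\{\sigma(I)=I'\}$, indexed by injective $h$-tuples.

We use Young's rule [22, Section 2.11]. The permutation module on injective $h$-tuples contains only irreducible representations $\nu$ with $\nu_1\ge N-h$. If $\nu=(N-h,\nu')$, its multiplicity is $\dim\nu'$. Counting standard tableaux also gives $\dim\nu\le\binom Nh\dim\nu'$.

Let $\Pi_h$ be the projection onto the components with $\nu_1=N-h$. Plancherel's identity and Cauchy–Schwarz give, for $f\in\mathcal V_\tau$ with $\|f\|_2=1$,
$$\Big|\int f\,d\mathfrak m\Big|^2\le\sum_{\nu_1\ge N-\tau}\dim\nu\,\|\hat{\mathfrak m}(\nu)\|_F^2\le\sum_{h\le\tau}\binom Nh\|\Pi_h\mathsf T_h\Pi_h\|_F^2.\tag{D.2}$$
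By the same rule, $\Pi_h$ annihilates every function that does not depend on some coordinate of the tuple.

Suppose that $I$ contains $h_\xi$ ports of type $\xi$. If the types of $I$ and $I'$ are compatible, then
$$P_\omega\{\sigma(I)=I'\}=\prod_\xi\frac{(N_\xi-h_\xi)!}{N_\xi!}=\mathbb E\prod_\xi U_\xi^{-h_\xi},$$
where the $U_\xi$ are independent $\mathrm{Gamma}(N_\xi+1)$ variables. Put $u_\xi=N_\xi/U_\xi$. Then, for all $I$ and $I'$,
$$P_\omega\{\sigma(I)=I'\}=N^{-h}\,\mathbb E_u\prod_{l\le h}\mathsf k_u(\xi_{I_l},\xi_{I'_l}),\qquad\mathsf k_u(\xi,\xi')=\frac{u_\xi\mathbf 1\{\xi'=\bar\xi\}}{\pi(\xi)}.$$

On $L^2(\pi)$, this is the kernel of $\operatorname{diag}(u)\mathsf J$, where $(\mathsf Jg)(\xi)=g(\bar\xi)$. Let $\mathsf Q$ project onto mean-zero functions, and let $\mathsf s_u$ be the kernel of $\mathsf Q\operatorname{diag}(u)\mathsf J\mathsf Q$. The difference $\mathsf k_u-\mathsf s_u$ is a sum of functions of one argument. Replacing $\mathsf k_u$ by $\mathsf s_u$ therefore leaves $\Pi_h\mathsf T_h\Pi_h$ unchanged.

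For a partial pairing $H\subset O\times O^c$, put $w_H=\prod_{(i,j)\in H}\mathsf s_u(\xi_i,\xi_j)$. Each $H$ of size $h$ arises from $h!$ pairs of tuples. By (D.2) and Minkowski's inequality,
$$\Big|\int f\,d\mathfrak m\Big|\le\mathbb E_u\Big(\sum_{|H|\le\tau}N^{-|H|}\big(\mathbb E_\omega\,bw_H\big)^2\Big)^{1/2}.\tag{D.3}$$

Let $b=\sum_Sb_S$ be the Efron–Stein decomposition in the variables $\omega_v$. The function $w_H$ depends only on the set $V(H)$ of vertices touched by $H$, and $|V(H)|\le2\tau$. Cauchy–Schwarz with weights $(2\tau)^{-|S|}$ gives
$$(\mathbb E\,bw_H)^2\le e\sum_{S\subseteq V(H)}(2\tau)^{|S|}\|b_S\|_2^2\,\big\|\mathbb E[w_H\mid\omega_S]\big\|_\infty^2 .$$
Since $\sum_S\|b_S\|_2^2\le1$, the inner sum in (D.3) is at most $e\max_S(2\tau)^{|S|}\Sigma_S$, where
$$\Sigma_S=\sum_{|H|\le\tau,\ V(H)\supseteq S}N^{-|H|}\big\|\mathbb E[w_H\mid\omega_S]\big\|_\infty^2 .$$

### D.3 The transfer operator

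Let $\mathsf V$ be the Markov operator that takes the type of a port to the type of a different port at the same vertex. Let $\mathsf P$ be conditional expectation given the first coordinate of the type. Then $\mathsf V=(d_0\mathsf P-I)/(d_0-1)$ in case (R), and $\mathsf V=\mathsf P$ in case (I). With $\theta=(d_0-1)^{-1/2}$, we claim that
$$\|(\mathsf{VJQ})^\ell\|\le4d_0\,\theta^\ell\qquad(\ell\ge0).\tag{D.4}$$

For a mean-zero function $\phi$ on $[k]$, put $\phi_1(a,a')=\phi(a)$ and $\phi_2=\mathsf J\phi_1$. Then $\mathsf P\phi_1=\phi_1$ and $\mathsf P\phi_2=(j_0/d_0)\phi_1$. In case (I), the norm in (D.4) is therefore at most $(j_0/d_0)^{\ell-1}\le\theta^{\ell-1}$ for $\ell\ge1$.

In case (R), put $\mathsf B=(d_0\mathsf P-I)\mathsf J$, so that $\|\mathsf B\|\le d_0-1$. We have
$$\mathsf B\phi_1=j_0\phi_1-\phi_2,\qquad\mathsf B\phi_2=(d_0-1)\phi_1 .$$
Thus $\mathsf B^2-j_0\mathsf B+(d_0-1)I=0$ on the span of these functions. The roots $z_\pm$ of this quadratic have modulus $\sqrt{d_0-1}$. By integrality, $|z_+-z_-|\ge1$. On this span,
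$$\mathsf B^\ell=\chi_\ell\mathsf B-(d_0-1)\chi_{\ell-1}I,\qquad\chi_\ell=\frac{z_+^\ell-z_-^\ell}{z_+-z_-},$$
which has norm at most $4d_0(d_0-1)^{\ell/2}$. The orthogonal complement of the span within the mean-zero functions is invariant, and $\mathsf B=-\mathsf J$ there. This proves (D.4).

Put
$$\delta_u=\max_\xi|u_\xi-1|,\qquad\Lambda=1+4d_0^{3/2}\delta_u,\qquad C_*=8k^2d_0^{3/2}.$$
Both $\mathsf s_u$ and its adjoint are within $\delta_u$ of $\mathsf{JQ}$ in norm. Consider a product of $\ell$ factors, each equal to $\mathsf{Vs}_u$ or $\mathsf{Vs}_u^*$. Expand it in these errors and apply (D.4) between consecutive errors. Its norm is at most
$$4d_0(\theta+4d_0\delta_u)^\ell\le4d_0(\theta\Lambda)^\ell .$$
A kernel entry is at most $2k^2$ times the operator norm, and a trace is at most $k^2$ times the norm. Averaging over the interior vertices of a path with $\ell$ edges, or over all vertices of a cycle with $\ell$ edges, therefore gives a factor of absolute value at most
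$$C_*(\theta\Lambda)^\ell.\tag{D.5}$$

### D.4 Counting the partial pairings

View $H$ as a multigraph on $V(H)$. If a vertex outside $S$ has degree one, then $\mathbb E[w_H\mid\omega_S]=0$, because $\mathsf s_u$ is centered in each argument.

Otherwise, call a vertex a *branch vertex* if it belongs to $S$ or has degree at least three. The edges split into paths between branch vertices, possibly closed, and cycles with no branch vertex. Conditional on the variables at the branch vertices, the expectation of $w_H$ factors over these pieces. We apply (D.5) to each piece and take out a common factor $\Lambda^{2\tau}$.

To continue a path through a vertex, we choose an entry port in at most $N$ ways, since its side is prescribed. We then choose an exit port in $d_0-1$ ways. Note that $(d_0-1)\theta^2=1$.

There are at most $(N(d_0-1))^\ell/\ell$ cycles of length $\ell$. Their total weight in $\Sigma_S$ is at most $C_*^2/\ell$. All collections of cycles thus contribute at most
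$$\exp\Big(C_*^2\sum_{\ell\le\tau}1/\ell\Big)\le(e\tau)^{C_*^2}.$$

Given the branch vertices, a path has at most $(2\tau d_0)^2$ choices of end ports and at most $\tau$ possible lengths. Its total weight is at most
$$(2\tau d_0)^2\,\tau\,C_*^2\theta^2/N\le\Xi/n,\qquad\Xi=16\tau^3C_*^2\le n^{0.32+o(1)}.$$
If there are $y$ branch vertices outside $S$, there are at least $(|S|+3y)/2$ paths. Since $\Xi^3/n=o(1)$, the paths contribute at most
$$\sum_{y\ge0}n^y\sum_{r\ge(|S|+3y)/2}(\Xi/n)^r\le4(\Xi/n)^{|S|/2}\le4(2\tau)^{-|S|}.$$
We conclude that $(2\tau)^{|S|}\Sigma_S\le4(e\tau)^{C_*^2}\Lambda^{2\tau}$.

It remains to average over $u$. We have $N_\xi\ge n^{0.98}$, $\|U_\xi-N_\xi\|_{2\tau}=O(\tau\sqrt{N_\xi})$ and $\|1/U_\xi\|_{2\tau}\le2/N_\xi$. Hence $\|\delta_u\|_\tau=O(k^2\tau n^{-0.49})$, and
$$\mathbb E_u\Lambda^\tau\le\big(1+4d_0^{3/2}\|\delta_u\|_\tau\big)^\tau=1+o(1).$$
Since $C_*^2\le n^{1/50+o(1)}$, substituting in (D.3) proves Lemma D.1. ∎

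### D.5 Proof of Proposition 3.2

Orient each pair of a uniform pairing by a fair coin. The set $O$ of tails is a uniform set of $N$ ports. Given $O$, the bijection $\sigma$ is uniform.

A multinomial vector with integer mean equals its mean with probability at least the reciprocal of the number of its possible values. Apply this first to the labels, and then, in case (I), to the colors within each class. When every type occurs $2N_\xi$ times in total, a uniform $O$ splits each type evenly with probability
$$\prod_\xi\binom{2N_\xi}{N_\xi}\Big/\binom{2N}N\ge(nd_0+1)^{-k^2}.$$
Thus $\mathbb E_O\mathbb P(\mathcal A_O)\ge p_0:=(nd_0+1)^{-3k^2}$. At least a fraction $p_0/2$ of the sets $O$ therefore satisfy $\mathbb P(\mathcal A_O)\ge p_0/2$.

For such an $O$, draw $\omega$ conditional on $\mathcal A_O$, and then draw $\sigma$ from $P_\omega$. Lemma D.1 gives (C.1) with $K=\exp(n^{1/50+o(1)})$. By (D.1) and Lemma C.3, averaged over $O$,
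$$\mathbb P\{\operatorname{val}_{\mathcal K}(\mathcal G)>n(s_0+j_0)-n\}\ge\exp(-n^{1/50+o(1)}).$$

Switching two pairs changes the value by at most four. The switching inequality [24, Theorem 2.19] then gives
$$\mathbb P\{|\operatorname{val}_{\mathcal K}(\mathcal G)-\mathbb E\operatorname{val}_{\mathcal K}(\mathcal G)|\ge n\}\le2\exp(-n/(16d_0)).$$
The last two bounds are compatible only if $\mathbb E\operatorname{val}_{\mathcal K}(\mathcal G)\ge n(s_0+j_0)-2n$. ∎

## E From regular graphs to the block model

*Proof of Theorem 2.2.* Fix a small $\zeta>0$.

*Parameters.* If $k=o(d)$, let $s_0$ be the largest even integer with $ks_0+2\sqrt{ks_0}\le(1-\zeta)d$. Put $j_0=2\lfloor\sqrt{ks_0}\rfloor$ and $d_0=ks_0+j_0$. Then (R) holds.

Otherwise, let $d_0$ be the largest even integer not exceeding $(1-\zeta)d$. Let $s_0$ be the smallest multiple of $2/m$ with $ks_0\ge d_0-\sqrt{d_0}$, and put $j_0=d_0-ks_0$. Then (I) holds. In both cases,
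$$d_0=(1-\zeta-o(1))d\le(1-\zeta)d,\qquad j_0=(\kappa-o(1))\sqrt{d_0}.$$

*Coupling.* Let $\tilde A$ be the multigraph formed by a $\mathrm{Poisson}(n^2q/2)$ number of edges with independent uniform endpoints. Its off-diagonal entries are independent $\mathrm{Poisson}(q)$ variables. We may therefore couple the graphs so that $A_{uv}\ge\min\{\tilde A_{uv},1\}$ for $u\ne v$. The expected total multiplicity removed by this minimum is $O(d^2)=o(n)$.

With probability $1-n^{-\omega(1)}$, all degrees of $\tilde A$ lie in $[(1-\zeta)d,(1+\zeta)d]$. We condition on this event, which changes the expectations below negligibly.

Given its degrees, $\tilde A$ is a uniform pairing of half-edges. Declare the first $d_0$ half-edges at each vertex to be ports. Keep the pairs that join two ports, and pair the remaining ports uniformly. By symmetry, the resulting pairing $\mathcal G$ is uniform and independent of the degrees.

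Condition on $\mathcal G$ and on the degrees. By symmetry again, each pair of $\mathcal G$ belongs to $\tilde A$ with the same probability, namely $(nd_0-1)/(\sum_v\deg v-1)$. The probability of any pair that involves a non-port does not depend on $\mathcal G$. Averaging over the exchangeable degrees gives constants $\varrho\in[1-3\zeta,1]$ and $\varphi$ such that
$$\mathbb E[\tilde A_{uv}\mid\mathcal G]=\varrho\,\mathcal G_{uv}+\varphi\qquad(u\ne v).$$
Taking expectations shows that $\varphi=q-\varrho d_0/n+O(n^{-2})$.

*The value.* Choose $Z=Z(\mathcal G)\in\mathcal K$ within one of $\operatorname{val}_{\mathcal K}(\mathcal G)$. The off-diagonal entries of $Z$ sum to $n(m-1)$, and $\mathbb E\operatorname{Tr}\mathcal G=O(d_0)$. Proposition 3.2 and the identity $md_0=n(s_0+j_0/k)$ give
$$\begin{aligned}\mathbb E\operatorname{val}_{\mathcal K}(A)&\ge nmq+\varrho\big(\mathbb E\langle\mathcal G,Z\rangle-md_0\big)-o(n)\\
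&\ge nmq+(1-3\zeta)(1-1/k)\,nj_0-O(n).\end{aligned}$$
Changing one edge changes $\operatorname{val}_{\mathcal K}(A)$ by at most two. The Efron–Stein inequality therefore bounds its variance by $O(nd)=o(n^2)$. Taking $\zeta$ small in terms of $\eta$ proves the theorem. ∎
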